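\documentclass[aps,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\begin{document}

\title{A chiral sum rule for $f_0(500)$ and $a_0(980)$ production in the
$\chi_{c1}\to\eta\pi^+\pi^-$ reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a sum rule that equates a weighted sum of the $\pi\pi$ resonance
amplitudes in $\chi_{c1}\to\eta\pi^+\pi^-$ to the corresponding sum for
$\eta\pi$. It follows from the Adler zero, charge conjugation, fixed-$t$
analyticity and Regge behavior, and its corrections are of order $m_\pi^2$.
It includes all spins and all rescatterings, and it needs no SU(3) symmetry,
OZI rule, $\eta$--$\eta'$ mixing angle or cutoff. Saturated with $S$-waves,
it fixes the $f_0(500)$ amplitude relative to the $a_0(980)$ one in modulus
and phase. The two interfere destructively where their bands cross. In this
approximation the ratio of the low mass $\pi^+\pi^-$ rate to the $a_0(980)$
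rate is about $0.11$, to be compared with $0.14\pm0.04$ from CLEO. With the
BESIII fractions, the $f_2(1270)$ and $a_2(1320)$ terms on the two sides have
equal moduli if their helicity content is the same. The relation holds for
elementary as well as for dynamically generated scalar mesons.
\end{abstract}

\maketitle

\section{Introduction}

The Dalitz plot of $\chi_{c1}\to\eta\pi^+\pi^-$ has been analyzed twice by
the CLEO collaboration \cite{cleo07,cleo11} and, with a much larger sample,
by BESIII \cite{bes}. About $70\%$ of the rate goes through $a_0(980)\pi$.
The rest contains a broad $f_0(500)$ enhancement, a structure at the
$K\bar K$ threshold, the $f_2(1270)$, the $a_2(1320)$ and small signals of
heavier states. In these analyses the strength of each component is a fit
parameter.

A relation between the scalar components was proposed by Liang, Xie and Oset
\cite{lxo}. They take the primary meson weights from the SU(3) invariant
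${\rm Trace}(\phi\phi\phi)$, give a common coefficient to the three $P$-wave
structures, and let one pair rescatter with the chiral unitary amplitudes of
Ref.~\cite{npa}. The three structures are added incoherently. It was noted in
Ref.~\cite{etac} that there are other invariants, and the original one was
selected by comparison with the data. The same vertex was later used for
$a_0$--$f_0$ mixing \cite{bayar}. The common coefficient is also an
assumption. For instance, SU(3) allows the vertex
$\chi_{c1}^\mu\,{\rm Trace}(\partial_\mu\phi)\,{\rm Trace}(\phi\phi)$, which
changes the structure with the $\eta$ in $P$-wave and leaves the other two
untouched. To our knowledge, no relation between the $\pi\pi$ and $\eta\pi$
spectra has been given that is independent of such choices.

The purpose of this paper is to derive one, Eq.~(\ref{eq:sumrule}) below. The
tools are classical. Soft pion theorems \cite{adler} were turned into sum
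rules in Ref.~\cite{ffr}, superconvergence relations were introduced in
Ref.~\cite{affr}, and both were used to connect meson couplings in
Refs.~\cite{gilman,weinberg}. The Adler zero also plays a central role in the
dispersive treatment \cite{kt} of $\eta\to3\pi$ \cite{anisovich,albaladejo}.
What is specific to the present reaction is that one line of fixed $\eta\pi$
invariant mass contains two zeros, one due to chiral symmetry and one due to
charge conjugation. Dividing by both gives a superconvergent amplitude. The
resulting sum rule covers the full amplitude, including the tensor mesons,
and the equality of weights in Ref.~\cite{lxo} is its tree level $S$-wave
limit.

\section{Formalism}

We work in the isospin limit and neglect the widths of the $\chi_{c1}$ and
the $\eta$. Let $M$ and $\epsilon$ be the mass and polarization of the
$\chi_{c1}$, and let $p_\eta$, $p_\pm$ be the meson momenta. We define
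\begin{equation}
s=(p_++p_-)^2,\quad t=(p_\eta+p_-)^2,\quad u=(p_\eta+p_+)^2,
\end{equation}
with $s+t+u=M^2+m_\eta^2+2m_\pi^2$. Parity excludes the Levi-Civita tensor,
and
\begin{equation}\label{eq:trans}
\epsilon\cdot(p_\eta+p_++p_-)=0 .
\end{equation}
The most general amplitude is therefore
\begin{equation}\label{eq:XY}
{\cal A}=\epsilon\cdot p_+\,X(s,t,u)+\epsilon\cdot p_-\,Y(s,t,u),
\end{equation}
where $X$ and $Y$ are free of kinematic singularities. Charge conjugation
exchanges $p_+$ and $p_-$, so that $Y(s,t,u)=X(s,u,t)$. This gives the first
zero,
\begin{equation}\label{eq:Czero}
Y-X=0\qquad\text{at}\quad u=t .
\end{equation}

The second zero follows from Adler's theorem \cite{adler}: an amplitude
vanishes with the four-momentum of one pion, unless the axial current can be
attached to an external leg and produce a pole. There is no such pole here.
The axial current has no matrix element between two pseudoscalars, and no
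isovector state is degenerate with the $\chi_{c1}$. For $p_-\to0$ one has
$s=m_\pi^2$ and $t=m_\eta^2$, and only the first term of Eq.~(\ref{eq:XY})
survives. Hence $X$ vanishes there. Putting the pion back on its mass shell,
\begin{equation}\label{eq:adler}
X_A\equiv X(m_\pi^2,m_\eta^2,M^2+m_\pi^2)=O(m_\pi^2),
\end{equation}
up to chiral logarithms. Only two-flavor chiral symmetry is used, so the
strange and charm quark masses are arbitrary.

Next we need the partial waves. Consider a pair $(1,2)$ with momentum $Q$ and
$Q^2=s_{12}$, and a third meson $3$. In the rest frame of the pair, let $E_1$
and $E_3$ be the energies, $q=|\vec p_1|$, and $z$ the cosine of the angle
between $\vec p_1$ and $-\vec p_3$. We write $p_1=aQ+bp_3+q_\perp$, with
$q_\perp$ orthogonal to $Q$ and $p_3$. Comparing components gives
$b=-qz/|\vec p_3|$ and $a=(E_1-bE_3)/\sqrt{s_{12}}$. Since
$\epsilon\cdot Q=-\epsilon\cdot p_3$, we have
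$\epsilon\cdot q_\perp=\epsilon\cdot p_1+\zeta\,\epsilon\cdot p_3$, with
\begin{equation}\label{eq:zeta}
\zeta=a-b=\frac{1}{\sqrt{s_{12}}}
\left[E_1+qz\,\frac{E_3+\sqrt{s_{12}}}{|\vec p_3|}\right].
\end{equation}
The structures $\epsilon\cdot p_3$ and $\epsilon\cdot q_\perp$ select
helicity $0$ and $\pm1$, respectively. Thus
\begin{align}
{\cal A}&=\epsilon\cdot p_3\,{\cal F}+\epsilon\cdot q_\perp\,{\cal G}
=\epsilon\cdot p_3\,({\cal F}+\zeta{\cal G})+\epsilon\cdot p_1\,{\cal G},
\nonumber\\
{\cal F}&=\sum_{J\ge0}f_J(s_{12})P_J(z),\quad
{\cal G}=\sum_{J\ge1}g_J(s_{12})P_J'(z).\label{eq:pw}
\end{align}
With $\rho=2q/\sqrt{s_{12}}$, and $p$ the momentum of meson 3 in the
$\chi_{c1}$ rest frame, the mass distribution is
\begin{equation}\label{eq:rate}
\frac{d\Gamma}{ds_{12}}=\frac{p\rho}{384\pi^3M^2}
\sum_J\frac{p^2|f_J|^2+J(J+1)q^2|g_J|^2}{2J+1}.
\end{equation}
We choose $(1,3)=(\pi^-,\eta)$ in the $s$-channel, $(\eta,\pi^-)$ in the
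$u$-channel and $(\pi^-,\pi^+)$ in the $t$-channel. Then
Eqs.~(\ref{eq:trans}), (\ref{eq:XY}) and (\ref{eq:pw}) give
\begin{align}
X&=-({\cal F}_s+\zeta_s{\cal G}_s), & Y-X&={\cal G}_s,\label{eq:sch}\\
X&=-{\cal G}_u, & Y-X&={\cal F}_u+\zeta_u{\cal G}_u,\label{eq:uch}\\
X&={\cal F}_t+\zeta_t{\cal G}_t, & Y&={\cal G}_t .\label{eq:tch}
\end{align}

We now fix $t=m_\eta^2$ and make the two assumptions on which hadronic sum
rules normally rest.

(i) $X$ and $Y$ are analytic in $s$, apart from the $s$- and $u$-channel
cuts. As usual for a three-body decay, the amplitude is defined by
continuation in the decaying mass, and the prescription $M^2+i0$ keeps the
two cuts apart \cite{kt,bronzan}.\footnote{If the continuation deforms a cut,
the integrals below follow the deformed cut. The value $m_\eta^2$ lies above
the $3\pi$ threshold and is understood as $m_\eta^2+i0$. This affects only
$J\ge1$, since three pions cannot have $J^P=0^+$. Single $\pi$ or $\eta$
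poles are forbidden by parity.}

(ii) For $|s|\to\infty$,
\begin{equation}\label{eq:regge}
X=O(|s|^{\alpha}),\qquad Y=O(|s|^{\alpha-1}),\qquad \alpha<1 .
\end{equation}
This is the Regge behavior \cite{collins}. Indeed, $z$ and $\zeta_t$ in
Eq.~(\ref{eq:tch}) are linear in $s$, and a trajectory $\alpha(t)$ gives
${\cal F}_t\sim s^\alpha$ and ${\cal G}_t\sim s^{\alpha-1}$. The $t$-channel
has $I^G=1^-$, so the Pomeron is absent. The leading trajectory is that of
the $a_2$, $\alpha(t)\simeq0.5+0.9\,t/{\rm GeV}^2$, and
$\alpha(m_\eta^2)\simeq0.8$.

Neither $X$ nor $Y$ decreases fast enough to obey a sum rule. Let us,
however, introduce
\begin{align}
&x=s-m_\pi^2,\qquad y=u-m_\eta^2,\nonumber\\
&x+y=L\equiv M^2+m_\pi^2-m_\eta^2 ,
\end{align}
and the combination
\begin{equation}\label{eq:W}
W=\frac{Y-X}{y}-\frac{X}{x}=\frac{Y}{y}-\frac{L\,X}{xy}.
\end{equation}
The point $y=0$ is $u=t$, so by Eq.~(\ref{eq:Czero}) the first form has no
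pole there. The only pole is at $x=0$, with residue $-X_A$. The second form
and Eq.~(\ref{eq:regge}) show that $W=O(|s|^{\alpha-2})$, which decreases
faster than $1/s$.

Let $\Delta$ denote the discontinuity divided by $2i$, taken in the energy
variable of the channel concerned. The integrals
\begin{equation}\label{eq:Idef}
I_{\pi\pi}=\frac1\pi\int ds\,\Delta_sW,\qquad
I_{\eta\pi}=\frac1\pi\int du\,\Delta_uW
\end{equation}
converge at infinity. The integral $\oint W\,ds/2\pi i$ over a large circle
tends to zero. When the circle is contracted, the pole gives $-X_A$ and the
$s$-channel cut gives $-I_{\pi\pi}$. The $u$-channel cut gives
$+I_{\eta\pi}$, because $du=-ds$. We obtain
\begin{equation}\label{eq:sumrule}
I_{\eta\pi}-I_{\pi\pi}=X_A=O(m_\pi^2).
\end{equation}
This is our main result. It is a relation between complex numbers, and it
contains no subtraction constant.

Inserting Eqs.~(\ref{eq:sch}) and (\ref{eq:uch}) in Eq.~(\ref{eq:W}), we find
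\begin{equation}
W=\frac{{\cal F}_s+\zeta_s{\cal G}_s}{x}+\frac{{\cal G}_s}{y}
 =\frac{{\cal F}_u+\zeta_u{\cal G}_u}{y}+\frac{{\cal G}_u}{x}.
\end{equation}
The two integrals therefore have the same form,
\begin{align}\label{eq:Ipw}
I=\frac1\pi\int\frac{ds_{12}}{w}\sum_J\Big[&P_J(z_0)\,\Delta f_J\nonumber\\
&+\Big(\zeta_0+\frac{w}{L-w}\Big)P_J'(z_0)\,\Delta g_J\Big],
\end{align}
with $w=s_{12}-m_\pi^2$ for $\pi\pi$ and $w=s_{12}-m_\eta^2$ for $\eta\pi$.
In both channels $t=(p_1+p_3)^2$, so the condition $t=m_\eta^2$ gives
\begin{equation}\label{eq:z0}
z_0=-\frac{m_\pi^2+2E_1E_3}{2q|\vec p_3|},
\end{equation}
and $\zeta_0$ is Eq.~(\ref{eq:zeta}) at $z=z_0$. The form (\ref{eq:Ipw})
requires the partial wave series of the discontinuity to converge at $z_0$,
as it does in any analysis with finitely many resonant waves.
Equation~(\ref{eq:sumrule}) does not depend on this. For massless mesons
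$z_0=-1$ and $\zeta_0=-w/(L-w)$, so the helicity one terms drop out. We shall
see that they remain small for the tensor mesons at the physical masses.

Let us turn to amplitudes with only $S$-wave pairs, the class considered in
Ref.~\cite{lxo},
\begin{equation}\label{eq:Swave}
{\cal A}=\epsilon\cdot p_\eta\,F_0(s)+\epsilon\cdot p_+\,F_1(t)
+\epsilon\cdot p_-\,F_1(u).
\end{equation}
Here $F_0$ contains the $f_0(500)$ and $f_0(980)$, and $F_1$ the $a_0(980)$.
Each has only a right-hand cut, and we take them to have finite limits at
infinity. They may include any number of coupled channels and of
rescatterings with the third meson. We have $X=F_1(t)-F_0(s)$ and
$Y=F_1(u)-F_0(s)$. Condition (ii) makes the two limits equal. A common
constant drops out by Eq.~(\ref{eq:trans}), so both limits can be set to
zero. Cauchy's formula then gives $I_{\pi\pi}=F_0(m_\pi^2)$ and
$I_{\eta\pi}=F_1(m_\eta^2)$, and the sum rule reduces to the Adler condition
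\begin{equation}\label{eq:F0F1}
F_0(m_\pi^2)=F_1(m_\eta^2)+O(m_\pi^2).
\end{equation}
Conversely, any two such functions that fall like a power and obey
Eq.~(\ref{eq:F0F1}) satisfy all our conditions. These conditions thus imply
no further relation between $F_0$ and $F_1$. At tree level,
Eq.~(\ref{eq:F0F1}) is the equality of the $\pi^+\pi^-$ and $\pi^\pm\eta$
weights in Ref.~\cite{lxo}. We see that it holds for the fully rescattered
amplitudes, at two definite points, however badly SU(3) or the OZI rule is
broken.

The terms of Eq.~(\ref{eq:Swave}) must be added coherently,
\begin{align}\label{eq:coh}
\overline{|{\cal A}|^2}=\frac13\Big|&\,\vec p_+\,[F_1(t)-F_0(s)]\nonumber\\
&+\vec p_-\,[F_1(u)-F_0(s)]\Big|^2,
\end{align}
with the momenta in the $\chi_{c1}$ rest frame. The crossed terms were
dropped in Ref.~\cite{lxo} on the grounds that $\vec p_\eta\cdot\vec p_+$
averages to zero. However,
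$\vec p_\eta\cdot(\vec p_++\vec p_-)=-\vec p_\eta^{\;2}$, so its average at
fixed $s$ is $-\vec p_\eta^{\;2}/2$. In fact the three tree level terms of
that work add up to zero, by Eq.~(\ref{eq:trans}). The same cancellation
produces the Adler zero in Eq.~(\ref{eq:coh}).

Equation~(\ref{eq:F0F1}) can be checked in a theory where the scalar mesons
are elementary. Take any linear sigma model with $m_\pi=0$, real mass
eigenfields $\varphi_i$ and potential $V$. Let $T$ be the antisymmetric
generator associated with the $\pi^0$, so that $T\langle\varphi\rangle$ has
the single component $f_\pi$, along the $\pi^0$. Differentiating the
invariance condition $\partial_kV\,(T\varphi)_k=0$ twice gives the cubic
couplings
\begin{equation}
f_\pi V_{ij\pi}=(m_j^2-m_i^2)\,T_{ij}.
\end{equation}
Couple the $\chi_{c1}$ to $\varphi^TC\,\partial_\mu\varphi$, with $C$
antisymmetric. Chiral invariance means $[C,T]=0$. The tree diagrams for
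$\eta\pi^0\pi^0$, which has the same amplitude as $\eta\pi^+\pi^-$, give up
to a common factor
\begin{equation}
F_0(s)=\sum_R\frac{V_{\pi R\pi}C_{R\eta}}{m_R^2-s},\quad
F_1(t)=\sum_R\frac{V_{\eta R\pi}C_{R\pi}}{m_R^2-t},
\end{equation}
where $R$ runs over the scalars. Hence $f_\pi F_0(0)=(TC)_{\pi\eta}$ and
$f_\pi F_1(m_\eta^2)=(TC)_{\eta\pi}=(CT)_{\pi\eta}$. These are equal, for any
masses and mixings.

The strength of the $f_0(980)$ depends also on the production of
$\eta K\bar K$, which Eq.~(\ref{eq:F0F1}) leaves free. Here we can offer only
an approximate argument. Repeating the derivation with $K^\pm$ in place of
$\pi^\pm$ gives $F_{K\bar K}(m_K^2)=F_{K\eta}(m_\eta^2)$ for the $S$-waves,
now with corrections of order $m_K^2$. By unitarity, the discontinuity of
$F_{K\eta}$ is proportional to the $S$-wave amplitudes for scattering into
$K\eta$, a channel that is weakly coupled \cite{jamin}. If these are
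neglected, $F_{K\bar K}(0)\simeq0$. If rescattering with the third meson is
neglected too, the isoscalar amplitudes are the $\pi\pi$--$K\bar K$ Omn\`es
matrix \cite{dgl}, with $\Omega(0)=1$, acting on their values at $s=0$. Then
\begin{equation}\label{eq:omnes}
F_0(s)\simeq F_1(m_\eta^2)\,\frac{\Omega_{11}(s)}{\Omega_{11}(m_\pi^2)},
\end{equation}
which includes the $f_0(980)$. This is the counterpart of the vanishing
$\eta K\bar K$ weight in Ref.~\cite{lxo}, which there results from the value
chosen for the mixing angle.

\section{Results}

A complete test of Eq.~(\ref{eq:sumrule}) needs the complex production
coefficients of all the waves. Here we use only published fit fractions and
line shapes, so the numbers are estimates. We perform no fit to the decay
data. The three integrals below were evaluated by hand with Simpson's rule.
We quote reduced widths $\Phi=384\pi^3M^2\,\Gamma$, in GeV units, with
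$M=3.511$, $m_\eta=0.548$, $m_\pi=0.1396$ and $m_K=0.4956$.

For the $a_0(980)$ we take the line shape of Ref.~\cite{cleo07},
\begin{equation}
F_1=\frac{N}{D},\quad
D(u)=m_0^2-u-ig_{\eta\pi}^2\rho_{\eta\pi}-ig_{K\bar K}^2\rho_{K\bar K},
\end{equation}
with $m_0=0.999$, $g_{\eta\pi}=0.62$ and $g_{K\bar K}=0.50$. Integrating from
the $\eta\pi$ threshold, and counting both charges in the width,
\begin{align}
I_{a_0}&=\frac N\pi\int du\,\frac{{\rm Im}\,D^{-1}}{u-m_\eta^2}
\simeq0.92\,N,\label{eq:Ia}\\
\Phi_{a_0}&=2|N|^2\!\int du\,\frac{p^3\rho_{\eta\pi}}{|D|^2}
\simeq38\,|N|^2\simeq45\,|I_{a_0}|^2 .\label{eq:Phia}
\end{align}
Continuing $N/D$ directly to $m_\eta^2$ would give $0.79\,N$. The difference
comes from the spurious singularities of this parametrization below
threshold, which Eq.~(\ref{eq:Ia}) does not use.

Before saturating the sum rule with the scalars, we look at the other waves.
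For a narrow resonance of helicity zero,
$f_J=r/(m_R^2-s_{12}-im_R\Gamma_R)$, Eq.~(\ref{eq:Ipw}) gives
$I_R=rP_J(z_0)/w$. Eliminating $r$ with Eq.~(\ref{eq:rate}),
\begin{equation}\label{eq:IR}
|I_R|=\frac{|P_J(z_0)|}{w}
\left[\frac{(2J+1)\,m_R\Gamma_R\,\Phi_R}{n\pi p^3\rho}\right]^{1/2},
\end{equation}
where $n=1$ for $\pi\pi$ and $n=2$ for $\eta\pi$. The ratio
$\Phi_R/\Phi_{a_0}$ is that of the fit fractions. If the same width were
carried by helicity one, $|I_R|$ would be multiplied by
\begin{equation}
k=\frac{p}{q\sqrt{J(J+1)}}
\left|\frac{P_J'(z_0)}{P_J(z_0)}\Big(\zeta_0+\frac{w}{L-w}\Big)\right| .
\end{equation}

\begin{table}[tb]
\caption{Tensor meson terms in the sum rule. The fractions are from
Ref.~\cite{bes}, where $a_0(980)\pi$ has $72.8\%$. The last row is for
helicity zero, and its errors reflect only those of the fractions.
\label{tab:tensor}}
\begin{ruledtabular}
\begin{tabular}{lcc}
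 & $f_2(1270)$ & $a_2(1320)$\\
\hline
$m_R$, $\Gamma_R$ (GeV) & $1.276$, $0.187$ & $1.318$, $0.107$\\
fraction (\%) & $7.8\pm1.1$ & $3.8\pm0.4$\\
$p$ (GeV), $\rho$ & $1.468$, $0.976$ & $1.504$, $0.811$\\
$z_0$, $P_2(z_0)$ & $-1.04$, $1.12$ & $-1.44$, $2.60$\\
$k$ & $0.05$ & $0.11$\\
$|I_R/I_{a_0}|$ & $0.53\pm0.04$ & $0.56\pm0.03$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are shown in Table~\ref{tab:tensor}. Since $k$ is small, each
term is close to the value in the last row times the square root of its
helicity zero fraction. The two values agree, although the fit fractions
differ by a factor of two, and they stand on opposite sides of the sum rule.
They cancel if the two resonances have the same helicity content and
production phase. This is so in the nonet limit, where the amplitude is
symmetric in the three mesons. We assume it for the estimates that follow,
since fit fractions cannot establish it. The earlier analysis of
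Ref.~\cite{cleo11}, without the $a_2(1700)$, found a larger $a_2(1320)$
fraction, with which the cancellation would be only partial. For the
$a_2(1700)$ and $f_4(2050)$, whose BESIII fractions are $1.0\%$ and $0.6\%$,
Eq.~(\ref{eq:IR}) gives $|I_R/I_{a_0}|\simeq0.2$ and $0.25$. We take this as
the typical error of the $S$-wave saturation: about $25\%$ in the amplitude,
or $50\%$ in the rate.

For the $\pi\pi$ shape below $0.9$~GeV we use the pion scalar form factor,
which has the same phase as Eq.~(\ref{eq:omnes}) in the elastic region. We
write it in a one-channel version of the form of Ref.~\cite{meissner},
\begin{align}
\omega(s)&=(1+c_1s)\left[1-\frac{s-m_\pi^2/2}{16\pi^2f_\pi^2}
\big(c_0+\bar J(s)\big)\right]^{-1},\nonumber\\
\bar J(s)&=2+\rho\Big(\ln\frac{1-\rho}{1+\rho}+i\pi\Big).
\end{align}
With $f_\pi=0.0924$, the values $c_0=2.4$ and $c_1=0.92$ reproduce the phase
shift $\delta_0^0(m_K^2)\simeq39^\circ$ and the squared scalar radius
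$0.61~{\rm fm}^2$ \cite{cgl}. The sum rule now gives
\begin{equation}\label{eq:F0}
F_0(s)=I_{a_0}\,\omega(s)/\omega(m_\pi^2),
\end{equation}
with nothing left to adjust. At $\sqrt s=0.3,0.4,\dots,0.9$~GeV,
$|F_0/I_{a_0}|^2$ takes the values $1.90$, $2.50$, $2.62$, $2.13$, $1.55$,
$1.12$ and $0.84$. Up to $0.9$~GeV we find
$\Phi_{\pi\pi}=\int ds\,p^3\rho\,|F_0|^2\simeq4.8\,|I_{a_0}|^2$, and with
Eq.~(\ref{eq:Phia})
\begin{equation}\label{eq:R}
{\cal R}\equiv\Phi_{\pi\pi}/\Phi_{a_0}\simeq0.11 .
\end{equation}

\begin{table}[tb]
\caption{Ratio ${\cal R}$ of the $\eta(\pi^+\pi^-)_S$ rate to the
$a_0(980)\pi$ rate.\label{tab:R}}
\begin{ruledtabular}
\begin{tabular}{llc}
 & $\pi\pi$ component & ${\cal R}$\\
\hline
This work & below $0.9$ GeV & $\simeq0.11$\\
Ref.~\cite{lxo} & below $1.0$ GeV & $\simeq0.3$\\
CLEO \cite{cleo07} & $f_0(500)$ & $0.14\pm0.04$\\
CLEO \cite{cleo11} & leading term $S^0_{\pi\pi}$ & $0.18\pm0.09$\\
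CLEO \cite{cleo11} & whole $S$-wave & $0.34\pm0.04$\\
BESIII \cite{bes} & whole $S$-wave & $\simeq0.24$\\
\end{tabular}
\end{ruledtabular}
\end{table}

This is compared with the data in Table~\ref{tab:R}. Reference~\cite{lxo}
quotes $2.7$ for the $a_0(980)$ strength below $1.2$~GeV over the $\pi\pi$
strength below $1$~GeV.\footnote{The text there names the $f_0(980)$. From the
peak heights quoted, we understand that the whole $S$-wave is meant.} We have
converted it using the fact that $80\%$ of $\Phi_{a_0}$ lies below $1.2$~GeV.
The last two rows include the $K\bar K$ threshold structure and all higher
masses, so they should lie above a low mass prediction. Our value agrees with
the CLEO determinations of the low mass component and lies below both totals.
The value from Ref.~\cite{lxo} would take up the whole measured $S$-wave. The
comparison favors Eq.~(\ref{eq:R}) but is not decisive, given our uncertainty
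and the fact that Ref.~\cite{cleo07} fitted a small sample without
interference.

The phase in Eq.~(\ref{eq:F0}) offers a separate test. The peak of the
$a_0(980)$ band, $t=4m_K^2$, ends at $\sqrt s\simeq0.6$~GeV. There the
$\pi^-$ is almost at rest, and Eq.~(\ref{eq:coh}) is proportional to
$|F_1(t)-F_0(s)|^2$. In units of $I_{a_0}$ we have $F_1\simeq0.3+4.3i$ and
$F_0\simeq0.8+1.2i$, so that
\begin{equation}
\frac{|F_1-F_0|^2}{|F_1|^2+|F_0|^2}\simeq0.5 .
\end{equation}
The scalar contribution at this end of the band should thus be about half of
the incoherent sum.

\section{Conclusions}

We have shown that the $\pi\pi$ and $\eta\pi$ spectra in
$\chi_{c1}\to\eta\pi^+\pi^-$ are tied together by the sum rule of
Eqs.~(\ref{eq:sumrule}) and (\ref{eq:Ipw}). Given fixed-$t$ analyticity and
Regge behavior, it is exact in the two-flavor chiral limit. It replaces the
flavor ansatz used so far to relate the $f_0(500)$ and $a_0(980)$ signals,
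determines their relative phase, and extends the relation to resonances of
any spin. Only the quantum numbers of the $\chi_{c1}$ were used, so it also
applies to the $\eta\pi\pi$ decays of the $f_1(1285)$ and the $\chi_{b1}$.

The numerical results are less firm than the sum rule, since they rely on
$S$-wave saturation and on simple line shapes, and the statement on the
$f_0(980)$ needs soft kaons in addition. Within these limits, the predicted
low mass $\pi\pi$ rate agrees with the data. Inserting the complex
coefficients of an amplitude analysis in Eq.~(\ref{eq:Ipw}) would remove our
assumption on the tensor mesons and give a direct test.

Finally, elementary scalar mesons obey the same relation. Once the line
shapes are given, the relative size of the $f_0(500)$ and $a_0(980)$ signals
tests chiral symmetry, and does not by itself decide whether these resonances
are dynamically generated.

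\end{document}
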